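\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\In}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ad}{Ad}

\title{Gleason metrics without Lie structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A locally compact group with a Gleason metric is a Lie group. We show
  that without local compactness a Gleason metric does not even provide
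  a non-trivial local homomorphism to a Banach--Lie group. Our examples
  are connected abelian Polish groups that satisfy $\|ng\| = n\|g\|$
  whenever $n\|g\| \leq 1$, and every separable Banach space embeds
  locally isometrically into one of them. In particular, Rosendal's
  problem on embedding Polish groups with a minimal metric into
  Banach--Lie groups has a negative answer already for abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

The solution of Hilbert's fifth problem~\cite{gleason,mz} can be organised
around a metric criterion: a locally compact group is a Lie group as soon
as it carries a metric in which powers grow linearly and commutators are
quadratically small~\cite{tao}. This criterion makes sense for all
metrisable groups. For a left-invariant metric~$d$ we write
$\|g\| := d(g,1)$.

\begin{defi}[Gleason metric~\cite{tao}, minimal metric~\cite{rosendal18}]
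  Let $d$ be a compatible left-invariant metric on a topological group~$G$.
  \begin{itemize}
    \item We call $d$ a \emph{Gleason metric} with constant~$C$ if
      \begin{align*}
        \|g^n\| & \geq n \|g\| / C
          && \text{whenever $n \in \N$ and $n\|g\| \leq 1/C$,} \\
        \|[g,h]\| & \leq C \|g\| \|h\|
          && \text{whenever $\|g\|, \|h\| \leq 1/C$.}
      \end{align*}
    \item We call $d$ \emph{minimal} if for every compatible
      left-invariant metric~$d'$ there is a constant~$K$ with
      $d(g,1) \leq K \cdot d'(g,1)$ for all~$g$ near~$1$.
  \end{itemize}
\end{defi}

Rosendal~\cite{rosendal18} characterised minimal metrics by linear growth
of powers; in particular, Gleason metrics are minimal. Banach--Lie groups
carry Gleason metrics, and so do their closed subgroups. Such subgroups
need not be Lie groups, as the integer-valued functions in~$L^1[0,1]$
show. Therefore, the most that one can expect from a metric criterion in
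infinite dimensions is an embedding theorem:

\begin{question}[Rosendal~\protect{\cite[Problem~4]{rosendal26}}]\label{q:ros}
  Is every Polish group with a minimal metric isomorphic to a closed
  subgroup of a Banach--Lie group?
\end{question}

Several results point in the positive direction. Enflo obtained linear
structures on commutative groups from uniformity conditions and square
roots~\cite{enflo}\cite[Chapter~17]{bl}. In a completely metrisable group
with a minimal metric and sufficiently many squares, all elements
near~$1$ lie on one-parameter subgroups~\cite{rosendal18}. If the identity
$\|g^n\| = n\|g\|$ holds for \emph{all}~$g$ and~$n \in \N$, then the group
embeds isometrically into a Banach space~\cite{polymath}.

A minimal metric is not required to control commutators. The form of
Question~\ref{q:ros} that corresponds to the locally compact theorem thus
asks for an embedding of groups with a \emph{Gleason} metric. We answer
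this question in the negative, in the most favourable situation: the group
is abelian and connected, and the Gleason constant is~$1$.

\subsection*{Groups without local homomorphisms}

We write abelian groups additively. A \emph{local homomorphism} from an
abelian topological group~$G$ to a group~$H$ is a map
$\varphi \colon W \to H$ on a neighbourhood~$W$ of~$0$ such that
$\varphi(g+h) = \varphi(g)\varphi(h)$ whenever $g, h, g+h \in W$.

\begin{thm}[locally linear metrics without linearisation]\label{thm:main}
  Let $B \neq 0$ be a separable real Banach space. Then there is an
  abelian Polish group~$G$ with a complete compatible invariant metric
  that has the following properties:
  \begin{enumerate}
    \item The group~$G$ is connected and locally path-connected, and there
      is a homomorphism $B \to G$ that is isometric on the unit ball.
    \item If $g_1, \dots, g_m \in G$ satisfy $\sum_i \|g_i\| \leq 1$, then
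      there is a semi-norm~$P$ on~$\R^m$ such that
      \[ \Bigl\| \sum_{i=1}^m n_i g_i \Bigr\| = P(n)
         \quad\text{for all $n \in \Z^m$ with
         $\sum_{i=1}^m |n_i| \cdot \|g_i\| \leq 1$.}
      \]
      In particular, $\|ng\| = n\|g\|$ whenever $n \in \N$ and
      $n\|g\| \leq 1$.
    \item Every continuous local homomorphism from~$G$ to a Banach--Lie
      group, or to a Hausdorff real topological vector space, is trivial
      on a neighbourhood of~$0$.
  \end{enumerate}
\end{thm}

\begin{cor}[the embedding problem for Gleason metrics]\label{cor:main}
  There is a non-trivial connected abelian Polish group~$G$ that carries a
  minimal Gleason metric with constant~$1$ and admits no non-trivial
  continuous homomorphism to any Banach--Lie group. Moreover, $G$ is not
  locally isomorphic to a subgroup of a Banach--Lie group. In particular,
  the answer to Question~\ref{q:ros} is negative.
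\end{cor}
\begin{proof}
  We apply Theorem~\ref{thm:main} to~$B = \R$. By the first part, $G$ is
  not discrete. By the second part, the metric is a Gleason metric with
  constant~$1$, and it is minimal (Lemma~\ref{lem:minimal}). The remaining
  claims follow from the third part, because a connected group is
  generated by each neighbourhood of~$0$.
\end{proof}

\begin{exa}
  For $B = C[0,1]$, we obtain a single group that contains a locally
  isometric copy of every separable Banach space. No non-zero functional
  on any of these spaces extends to a continuous local homomorphism of the
  group. In particular, the theorem on homogeneous length
  functions~\cite{polymath} has no local version.
\end{exa}

\subsection*{The limits of local criteria}

By Theorem~\ref{thm:main}~(2), an inequality between boundedly many small
elements that holds in all normed spaces also holds in~$G$. So one cannot
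repair the embedding problem by adding further inequalities of this kind
to the definition of Gleason metrics. On the other hand, the bound on
$\sum_i \|g_i\|$ cannot be replaced by a bound on~$\max_i \|g_i\|$:

\begin{prop}\label{prop:sharp}
  Let $G$ be an abelian group with an invariant metric, and let $W$ be a
  ball of positive radius around~$0$. Suppose that for all~$m$ and all
  $g_1, \dots, g_m \in W$ there is a semi-norm~$P$ on~$\R^m$ with
  $\|\sum_i n_i g_i\| = P(n)$ for all $n \in \Z^m$ with
  $\sum_i |n_i| \leq 3$. Then there is an isometric local homomorphism
  from~$W$ to a Banach space.
\end{prop}

Our groups are given by generators and relations. For each generator~$a$
we introduce a large complete graph, whose edges are new generators, and
we impose that the divergence at every vertex equals~$a$. Each single
relation is short, but their sum says that a large multiple of~$a$ is zero.
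This kills all local homomorphisms to vector spaces. The metric does not
notice the sum, because small sets of vertices have large boundary.

These relations are a finite variant of the Ponzi schemes of Block and
Weinberger~\cite{bw}. Similar gaps between local and global solvability
are known from the theory of metric embeddings~\cite{alnrrv}.
Banaszczyk~\cite{banaszczyk} constructed groups without continuous
characters as quotients of Banach spaces by discrete subgroups; those
quotients are Banach--Lie groups themselves. Apart from basic facts on the
exponential map and on quotient groups, the proofs below are
self-contained.

We do not know whether our examples are locally contractible.

\begin{question}
  Is there a locally contractible abelian Polish group with a Gleason
  metric that does not embed locally into a Banach space?
\end{question}

\subsection*{Organisation of this article}

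Section~\ref{sec:prelim} collects general facts on metrics and local
homomorphisms and contains the proof of Proposition~\ref{prop:sharp}. The
group is constructed in Section~\ref{sec:group} and its metric in
Section~\ref{sec:metric}, where we also prove Theorem~\ref{thm:main}. The
estimates behind the metric are proved in Appendix~\ref{appx:proof}.

\section{Invariant metrics and local homomorphisms}\label{sec:prelim}

This section contains three elementary observations that do not depend on
the construction.

\subsection{Local homogeneity and minimality}

The following is the easy direction of Rosendal's
characterisation~\cite{rosendal18}, in the case that we need.

\begin{lem}\label{lem:minimal}
  Let $G$ be an abelian topological group with a compatible invariant
  metric such that $\|ng\| = n\|g\|$ whenever $n \in \N$ and
  $n\|g\| \leq 1$. Then this metric is minimal.
\end{lem}
\begin{proof}
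  Let $d'$ be a compatible invariant metric. We choose $\eta > 0$ such
  that $d'(g,0) \leq \eta$ implies $\|g\| \leq 1/2$. Let $g \neq 0$ with
  $d'(g,0) \leq \eta$, and let $n := \lfloor 1/\|g\| \rfloor$. Then
  $\|ng\| = n\|g\| > 1/2$, and so $n \cdot d'(g,0) \geq d'(ng,0) > \eta$.
  Hence, $\|g\| \leq 1/n \leq d'(g,0)/\eta$.
\end{proof}

\subsection{Local homomorphisms to Banach--Lie groups}

We refer to the literature for the standard properties of the exponential
map of a Banach--Lie group~\cite{neeb}.

\begin{lem}[taking logarithms]\label{lem:log}
  Let $\psi$ be a continuous local homomorphism from an abelian
  topological group to a Banach--Lie group~$H$ with Lie
  algebra~$\mathfrak h$. Then, near~$0$, we have
  $\psi = \exp \circ\, \varphi$ for a continuous local
  homomorphism~$\varphi$ to~$(\mathfrak h,+)$.
\end{lem}
\begin{proof}
  Let $U \subset \mathfrak h$ be an open ball around~$0$ that $\exp$ maps
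  homeomorphically onto a neighbourhood of~$1$. We choose a ball~$U'$
  around~$0$ with $U' + U' \subset U$ and $\Ad(\exp U') U' \subset U$.

  Let $X, Y \in U'$ be such that $\exp X$ and $\exp Y$ commute.
  Injectivity of~$\exp$ on~$U$ gives $\Ad(\exp X) Y = Y$. So $\exp X$
  commutes with~$\exp tY$, and the same argument gives
  $\Ad(\exp tY) X = X$ for all~$t \in [0,1]$. Therefore, $[X,Y] = 0$ and
  $\exp X \cdot \exp Y = \exp(X+Y)$.

  We restrict $\psi$ to a neighbourhood~$W$ of~$0$ with
  $\psi(W) \subset \exp U'$. If $g, h, g+h \in W$, then $\psi(g)$ and
  $\psi(h)$ commute. Hence, $\varphi := (\exp|_U)^{-1} \circ \psi$ is a
  local homomorphism.
\end{proof}

\subsection{Linearisation by compactness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
  Let $\R^{(W)}$ be the vector space with basis~$([g])_{g \in W}$. For a
  finite set $Y \subset W$, the hypothesis gives a semi-norm on~$\R^Y$. We
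  view it as a semi-norm~$P_Y$ on~$\R^{(W)}$ by discarding the other
  coordinates. Because $P_Y([g]) \leq \|g\|$, the net~$(P_Y)_Y$ has a
  pointwise cluster point~$P$. This is a semi-norm with
  \[ P([g] - [h]) = \|g-h\|
     \quad\text{and}\quad
     P([g] + [h] - [g+h]) = 0
  \]
  whenever the terms are defined. Thus, $g \mapsto [g]$ is an isometric
  local homomorphism to the Hausdorff completion of~$(\R^{(W)}, P)$.
\end{proof}

\section{A group without local homomorphisms}\label{sec:group}

We now fix a separable real Banach space~$B \neq 0$. We define the
generators (Section~\ref{subsec:atoms}) and the relations
(Section~\ref{subsec:relations}), and then show that the resulting group
has no local homomorphisms (Section~\ref{subsec:vanish}).

\subsection{Atoms and cells}\label{subsec:atoms}

Let $E := B \oplus L^1([0,\infty);\R)$, equipped with the sum~$\|\cdot\|_1$
of the two norms. For $f \in E$, we denote the component in~$L^1$
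by~$f^\flat$ and the Lebesgue measure of~$\{f^\flat \neq 0\}$ by~$\mu(f)$.
We consider the closed subgroup
\[ L := B \oplus L^1([0,\infty);\Z) \subset E. \]
All $f \in L$ satisfy $\mu(f) \leq \|f\|_1$.

By the Riesz lemma for finite-dimensional subspaces, there is a finite or
infinite sequence of unit vectors $e_1, e_2, \dots$ with dense span in~$B$
such that each~$e_n$ has distance~$1$ from the span of its predecessors.
Every non-zero integral combination of the~$e_n$ then has norm at least~$1$.

We set $\kappa_1 := 1$ and, for $k \geq 1$,
\[ \kappa_{k+1} := \kappa_k^2/8,
   \qquad N_k := 2^{10}/\kappa_k,
   \qquad \omega_k := 2^7 \kappa_k.
\]
All these numbers are powers of~$2$. The integer~$N_k$ divides~$N_{k+1}$,
we have $\omega_k \to 0$, and
\begin{equation}\label{eq:param}
  N_k \kappa_k = 2^{10}, \qquad
  N_k \kappa_{k+1} = \omega_k, \qquad
  N_k \omega_k = 2^{17}.
\end{equation}

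\begin{defi}[atoms, cells]
  Starting from $b_0 := 0$, we proceed by induction on~$k \geq 1$. Suppose
  that $b_{k-1}$ is a given integer.
  \begin{itemize}
    \item Let $\In_k$ be the partition of~$[0,b_{k-1})$ into half-open
      intervals of length~$\kappa_k$. The \emph{atoms of level~$k$} are
      the elements of
      \[ \At_k := \{ 1_I \mid I \in \In_k \}
         \cup \{ \kappa_k e_n \mid n \leq k,\ n \leq \dim B \}
         \subset L.
      \]
    \item Let $b_k := b_{k-1} + 2^{17} \cdot |\At_k|$ and
      $X_k := [b_{k-1}, b_k)$. By~\eqref{eq:param}, the interval~$X_k$
      splits into $|\At_k| \cdot N_k^2$ half-open intervals of
      length~$\kappa_{k+1}$. These are the \emph{cells of level~$k$}. We
      label them bijectively as~$C(a,i,j)$ with $a \in \At_k$ and
      $i,j \in \{1, \dots, N_k\}$.
  \end{itemize}
\end{defi}

Atoms of level~$k$ have norm~$\kappa_k$, and the cells of level~$k$ belong
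to~$\In_{k+1}$. Let $\Lambda_k$ be the group generated by~$\At_k$. Then
$\Lambda_k \subset \Lambda_{k+1}$, and $\Lambda := \bigcup_k \Lambda_k$ is
dense in~$L$. We denote the real span of~$\Lambda$ by~$F$.

\subsection{The relations}\label{subsec:relations}

For $a \in \At_k$, let $V_a := \{a\} \times \{1, \dots, N_k\}$; we give
each $v \in V_a$ the \emph{weight} $\omega_v := \omega_k$. Let $V$ be the
union of the sets~$V_a$ over all atoms. We write $\R^{(V)}$ and $\Z^{(V)}$
for the groups of finitely supported functions on~$V$. For
$u \in \R^{(V)}$, we set
\[ |u|_\omega := \sum_{v \in V} \omega_v \cdot |u(v)|
   \qquad\text{and}\qquad
   \sigma(u) := \sum_{v \in \supp u} \omega_v.
\]
We define linear maps $\delta, T, D \colon \R^{(V)} \to F$ by
\begin{align*}
  \delta u & := \sum_{a,i,j} \bigl(u(a,i) - u(a,j)\bigr) \cdot 1_{C(a,i,j)}, \\
  T u & := \sum_{a,i} u(a,i) \cdot a, \\
  D u & := \delta u - T u.
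\end{align*}
Evaluating on the standard basis and using~\eqref{eq:param}, we find
\begin{equation}\label{eq:upper}
  \|\delta u\|_1 \leq 2 \cdot |u|_\omega
  \qquad\text{and}\qquad
  \|Tu\|_1 \leq \frac{1}{128} \cdot |u|_\omega.
\end{equation}

\begin{defi}[the group]
  Let $R := D(\Z^{(V)}) \subset \Lambda$. We set $G := L/\overline R$ and
  write $\pi \colon L \to G$ for the projection. For $f \in L$, let
  \[ q(f) := q(\pi f) := \inf_{r \in R} \|f - r\|_1. \]
\end{defi}

As $L$ is complete and separable, $q$ defines a complete separable
invariant metric on~$G$, which induces the quotient topology. The group~$R$
is generated by the \emph{relators}
\begin{equation}\label{eq:relator}
  D 1_{(a,i)} = \sum_{j \neq i} \bigl( 1_{C(a,i,j)} - 1_{C(a,j,i)} \bigr) - a.
\end{equation}

\begin{lem}\label{lem:connected}
  The group~$G$ is path-connected and locally path-connected.
\end{lem}
\begin{proof}
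  Every $(b,h) \in L$ is joined to~$0$ by the path
  $t \mapsto (tb, h \cdot 1_{[0,t/(1-t))})$, $t \in [0,1]$, along which the
  norm is at most~$\|(b,h)\|_1$. So $L$ and all open balls around~$0$
  in~$L$ are path-connected. Their images are $G$ and the open $q$-balls
  around~$0$.
\end{proof}

\subsection{Vanishing of local homomorphisms}\label{subsec:vanish}

\begin{prop}\label{prop:vanish}
  Every local homomorphism~$\varphi$ from~$G$ to a torsion-free abelian
  group vanishes on a dense subset of some neighbourhood of~$0$.
\end{prop}
\begin{proof}
  Let $\varepsilon > 0$ be such that $\varphi$ is defined on
  $\{q < \varepsilon\}$. We abbreviate $\varphi(\pi f)$ to~$\varphi(f)$.
  Then $\varphi(0) = 0$, and induction shows that
  \begin{equation}\label{eq:add}
    \varphi\Bigl(\sum_i \pm f_i\Bigr) = \sum_i \pm \varphi(f_i)
    \quad\text{if $f_i \in L$ and $\sum_i \|f_i\|_1 < \varepsilon$.}
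  \end{equation}
  Let $k$ be so large that $3 \omega_k < \varepsilon$, and let
  $a \in \At_k$. The norms of the terms in~\eqref{eq:relator} add up to at
  most $2\omega_k + \kappa_k < \varepsilon$. Hence,
  \[ \varphi(a)
     = \sum_{j \neq i} \bigl( \varphi(1_{C(a,i,j)}) - \varphi(1_{C(a,j,i)}) \bigr)
  \]
  for all $i \in \{1, \dots, N_k\}$. Summation over~$i$ gives
  $N_k \cdot \varphi(a) = 0$. Thus, $\varphi$ vanishes on all atoms of
  sufficiently high level.

  Now let $f = (b,h) \in \Lambda$ with $\|f\|_1 < \varepsilon$. We choose
  $k$ as above and with $f \in \Lambda_k$. The function~$h$ is a signed
  sum of atoms of level~$k$ whose norms add up to~$\|h\|_1$. So
  $\varphi(h) = 0$ by~\eqref{eq:add}. Moreover, $b = \sum_n t_n e_n$ with
  $t_n \in \kappa_k \Z$. For $l \geq k$ and $m := \kappa_k/\kappa_l$, the
  vector~$b/m$ is a signed sum of atoms of level~$l$ whose norms add up
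  to~$\sum_n |t_n|/m$. For large~$l$, this is less than~$\varepsilon$.
  Applying~\eqref{eq:add} twice, we obtain $\varphi(b/m) = 0$ and
  $\varphi(b) = m \cdot \varphi(b/m) = 0$. Therefore, $\varphi(f) = 0$.
  The images of these elements~$f$ are dense in~$\{q < \varepsilon\}$.
\end{proof}

\section{A locally linear metric}\label{sec:metric}

To obtain exact homogeneity, we modify~$q$ by allowing \emph{real}
combinations of relators. Allowing all of them would give the zero
function, so we only allow those of small support
(Section~\ref{subsec:relax}). This leads to the desired metric
(Section~\ref{subsec:metric}) and to the proof of Theorem~\ref{thm:main}
(Section~\ref{subsec:proof}).

\subsection{Real combinations of relators}\label{subsec:relax}

\begin{defi}[admissible coefficients]
  We call $u \in \R^{(V)}$ \emph{admissible} if $\sigma(u) \leq 2^{16}$.
  For $f \in F$, we set
  \[ p(f) := \inf \bigl\{ \|f - Du\|_1 \bigm|
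     \text{$u \in \R^{(V)}$ is admissible} \bigr\}.
  \]
\end{defi}

Admissibility depends only on the support. Hence, for all $f \in F$ and
$t \in \R$, we have $p(tf) = |t| \cdot p(f)$ and $p(f) \leq \|f\|_1$. The
function~$p$ is not subadditive on all of~$F$. The next proposition, proved
in Appendix~\ref{appx:proof}, shows that it behaves well on short elements
of~$\Lambda$.

\begin{prop}\label{prop:key}
  The following hold:
  \begin{enumerate}
    \item \emph{Localisation.} If $f \in F$ and $u$ is admissible, then
      there is an admissible~$u'$ with $\|f - Du'\|_1 \leq \|f - Du\|_1$
      and $\sigma(u') \leq 5 \mu(f)$.
    \item \emph{Rounding.} For all $f \in \Lambda$, we have
      $q(f) \leq 4 p(f)$.
    \item \emph{Short relations.} If $r \in R$ and $\|r\|_1 \leq 2^7$, then
      $r = Du$ for some $u \in \Z^{(V)}$ with $\sigma(u) \leq 2^8$.
    \item \emph{Non-degeneracy.} For all $b \in B \cap F$, we have
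      $p(b) = \|b\|_1$.
  \end{enumerate}
\end{prop}

\begin{cor}\label{cor:p}
  Let $f, f' \in F$.
  \begin{enumerate}
    \item If $\mu(f), \mu(f') \leq 64$, then $p(f+f') \leq p(f) + p(f')$.
    \item If $f, f' \in \Lambda$ have norm less than~$64$ and
      $f - f' \in R$, then $p(f) = p(f')$.
  \end{enumerate}
\end{cor}
\begin{proof}
  In both cases $\mu(f), \mu(f') \leq 64$. By localisation, $p(f)$ and
  $p(f')$ can be computed with coefficients~$u$ that satisfy
  $\sigma(u) \leq 320$. The sum of two such coefficients is admissible,
  which proves the first part.

  For the second part, we write $f - f' = Dw$ with $\sigma(w) \leq 2^8$.
  If $\sigma(u) \leq 320$, then $u - w$ is admissible and
  $f' - D(u-w) = f - Du$. Hence, $p(f') \leq p(f)$, and equality follows by
  symmetry.
\end{proof}

\subsection{The metric}\label{subsec:metric}

Let $f \in \Lambda$. If $q(f) < 64$, we choose $f' \in f + R$ with
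$\|f'\|_1 < 64$ and set
\[ \|f\| := \min \{ p(f'), 2 \}. \]
By Corollary~\ref{cor:p}~(2), this does not depend on the choice of~$f'$.
If $q(f) \geq 64$, we set $\|f\| := 2$.

\begin{lem}\label{lem:metric}
  The function $\|\cdot\|$ extends continuously to~$L$ and descends
  to~$G$. There, it defines a complete compatible invariant metric, and
  \begin{equation}\label{eq:compare}
    \min\{q/4, 2\} \leq \|\cdot\| \leq \min\{q, 2\}.
  \end{equation}
\end{lem}
\begin{proof}
  On~$\Lambda$, the function $\|\cdot\|$ is symmetric and constant on
  cosets of~$R$. The estimate~\eqref{eq:compare} is clear if
  $q(f) \geq 64$. Otherwise, the upper bound follows from
  $p(f') \leq \|f'\|_1$ by taking the infimum over~$f'$, and the lower
  bound follows from Proposition~\ref{prop:key}~(2).

  To prove $\|f_1 + f_2\| \leq \|f_1\| + \|f_2\|$, we may assume that the
  right-hand side is less than~$2$. Then $q(f_1), q(f_2) < 8$. After adding
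  elements of~$R$, we have $\|f_1\|_1, \|f_2\|_1 < 8$. Now
  Corollary~\ref{cor:p}~(1) gives
  \[ \|f_1 + f_2\| \leq p(f_1 + f_2) \leq p(f_1) + p(f_2)
     = \|f_1\| + \|f_2\|.
  \]
  In particular, $\|\cdot\|$ is $1$-Lipschitz with respect to~$q$. So it
  extends to~$L$ and descends to~$G$, and all inequalities persist.
  By~\eqref{eq:compare}, the resulting metric is uniformly equivalent to
  the one given by~$q$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We equip the group~$G$ from Section~\ref{sec:group} with the metric from
  Lemma~\ref{lem:metric}.

  \emph{Ad~1.} The connectivity properties hold by
  Lemma~\ref{lem:connected}. For $b \in B \cap \Lambda$ with
  $\|b\|_1 < 2$, Proposition~\ref{prop:key}~(4) gives
  $\|\pi b\| = \|b\|_1$. By density, this holds for all $b \in B$ of norm
  at most~$2$. So $\pi|_B$ is isometric on the unit ball.

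  \emph{Ad~2.} Let $\sum_i \|g_i\| \leq 1$. By~\eqref{eq:compare}, we have
  $q(g_i) \leq 4\|g_i\|$. As $\Lambda$ is dense in~$L$, there are sequences
  $(f_{i,l})_{l}$ in~$\Lambda$ with
  \[ \lim_{l \to \infty} \pi f_{i,l} = g_i
     \qquad\text{and}\qquad
     \limsup_{l \to \infty} \|f_{i,l}\|_1 \leq 4 \|g_i\|.
  \]
  We may assume that $\sum_i \|f_{i,l}\|_1 \leq 5$ for all~$l$. Then every
  real linear combination~$f$ of $f_{1,l}, \dots, f_{m,l}$ satisfies
  $\mu(f) \leq \sum_i \mu(f_{i,l}) \leq 5$. Hence,
  Corollary~\ref{cor:p}~(1) shows that
  \[ P_l(t) := p\Bigl( \sum_{i=1}^m t_i f_{i,l} \Bigr) \]
  is a semi-norm on~$\R^m$. We have $P_l(t) \leq 5 \max_i |t_i|$. So, after
  passing to a subsequence, $(P_l)_l$ converges pointwise to a
  semi-norm~$P$.

  Let $n \in \Z^m$ with $\sum_i |n_i| \cdot \|g_i\| \leq 1$. For large~$l$,
  we have $\|\sum_i n_i f_{i,l}\|_1 \leq 5$, and therefore
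  $\|\sum_i n_i \pi f_{i,l}\| = \min\{P_l(n), 2\}$. In the limit, we obtain
  \[ \Bigl\| \sum_{i=1}^m n_i g_i \Bigr\| = \min\{P(n), 2\}. \]
  The left-hand side is at most~$1$, and so it equals~$P(n)$. For $m = 1$,
  this reads $\|ng\| = n \cdot P(1) = n\|g\|$.

  \emph{Ad~3.} Real vector spaces are torsion-free. So, by
  Proposition~\ref{prop:vanish} and continuity, every continuous local
  homomorphism from~$G$ to a Hausdorff real topological vector space
  vanishes near~$0$. Lemma~\ref{lem:log} reduces the case of Banach--Lie
  groups to this one.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:key}}\label{appx:proof}

We use two lemmas. The first is an isoperimetric inequality for the
complete graphs on the sets~$V_a$. The second shows that the torsion
relations are long.

\begin{lem}[expansion]\label{lem:expansion}
  Let $\rho \colon \R \to [0,\infty)$ be even with $\rho(0) = 0$, and let
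  $u$ be admissible. Then
  \[ \int_0^\infty \rho\bigl(\delta u(x)\bigr)\, dx
     \geq \sum_{v \in V} \omega_v \cdot \rho\bigl(u(v)\bigr).
  \]
  In particular, $\|\delta u\|_1 \geq |u|_\omega$.
\end{lem}
\begin{proof}
  Let $a \in \At_k$. By~\eqref{eq:param}, the function~$u$ is non-zero at
  no more than $2^{16}/\omega_k = N_k/2$ points of~$V_a$. Let
  $u(a,i) \neq 0$. For each of the at least $N_k/2$ indices~$j$ with
  $u(a,j) = 0$, we have $\delta u = \pm u(a,i)$ on $C(a,i,j)$
  and~$C(a,j,i)$. These cells have total length at least
  $N_k \kappa_{k+1} = \omega_k$, and different points of~$\supp u$ use
  different cells.
\end{proof}

\begin{lem}[long relations]\label{lem:long}
  The group $\Gamma := \sum_{k \geq 1} N_k \Lambda_k$ has the following
  properties:
  \begin{enumerate}
    \item Every non-zero $\gamma \in \Gamma$ satisfies
      $\|\gamma\|_1 \geq 2^{10}$.
    \item If $\gamma \in \Gamma$, then $\gamma^\flat$ takes values
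      in~$N_{k+1}\Z$ on~$X_k$.
    \item If $a \in \At_k$, then $D 1_{V_a} \in \Gamma$, and
      $N_{k+1} \cdot D 1_v \in \Gamma$ for all $v \in V_a$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \emph{Ad~1.} The component of~$\gamma$ in~$B$ is an integral combination
  of the vectors $N_k \kappa_k e_n = 2^{10} e_n$. If it is non-zero, then
  we are done. So let $\gamma = \sum_{j=1}^n N_j h_j \neq 0$, where $h_j$
  is an integral combination of the functions~$1_I$ with $I \in \In_j$.
  All values of~$\gamma$ are divisible by~$N_1$. Let $k \leq n$ be maximal
  such that all values of~$\gamma$ are divisible by~$N_k$.

  We claim that there is an $I \in \In_k$ on which $\gamma$ has no zero.
  For $k = n$, this is clear. For $k < n$, the reduction of~$\gamma$
  modulo~$N_{k+1}$ is non-zero and equals that of $\sum_{j \leq k} N_j h_j$.
  The latter function is supported on the intervals in~$\In_k$ and is
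  constant on each of them. This proves the claim, and so
  $\|\gamma\|_1 \geq N_k \kappa_k = 2^{10}$.

  \emph{Ad~2.} For $j \leq k$, the intervals in~$\In_j$ are disjoint
  from~$X_k$. For $j > k$, the number~$N_j$ is divisible by~$N_{k+1}$.

  \emph{Ad~3.} We have $D 1_{V_a} = -N_k \cdot a$ and
  $D 1_v \in \Lambda_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  \emph{Localisation.} The functions supported in~$\supp u$ form a
  finite-dimensional vector space of admissible coefficients. Let $u'$
  minimise $\|f - Du'\|_1$ on this space. We set $z := \sign \circ\, u'$
  and $\sigma := \sigma(u') = |z|_\omega$, and we will compare $u'$
  with~$u' - tz$ for small $t > 0$.

  Let $Z$ be the union of $\{f^\flat \neq 0\}$ and of all intervals~$I$
  such that $1_I$ is an atom and $u'$ is non-zero somewhere on~$V_{1_I}$.
  Because $\kappa_k = \omega_k/128$, the measure of~$Z$ is at most
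  $\mu(f) + \sigma/128$. Outside of~$Z$, we have
  $(f - Du')^\flat = -\delta u'$.

  On each cell where $\delta z \neq 0$, the function~$\delta u'$ is
  non-zero and has the same sign as~$\delta z$. There are only finitely
  many such cells. So, for small $t > 0$, we have
  $|\delta u' - t\,\delta z| = |\delta u'| - t\,|\delta z|$ everywhere. We
  use this identity outside of~$Z$, and the triangle inequality on~$Z$ and
  for the term~$tTz$. By minimality of~$u'$, we obtain
  \begin{align*}
    0 & \leq \|f - Du' + t\,\delta z - t\,Tz\|_1 - \|f - Du'\|_1 \\
      & \leq t \cdot \Bigl( -\|\delta z\|_1 + 2 \int_Z |\delta z|
        + \|Tz\|_1 \Bigr).
  \end{align*}
  Now $|\delta z| \leq 2$ pointwise, $\|\delta z\|_1 \geq \sigma$ by
  Lemma~\ref{lem:expansion}, and $\|Tz\|_1 \leq \sigma/128$
  by~\eqref{eq:upper}. Hence,
  \[ \sigma \leq 4 \cdot \Bigl( \mu(f) + \frac{\sigma}{128} \Bigr)
     + \frac{\sigma}{128},
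  \]
  and so $\sigma \leq \frac{512}{123} \cdot \mu(f) \leq 5\mu(f)$.

  \emph{Rounding.} Let $f \in \Lambda$, let $u$ be admissible, and let
  $\eta := \|f - Du\|_1$. We obtain $\widetilde u \in \Z^{(V)}$ by rounding
  each value of~$u$ to a nearest integer, and we set
  $w := u - \widetilde u$. Then
  \[ \delta u = (f + T\widetilde u)^\flat - (f - Du)^\flat + (Tw)^\flat, \]
  and the first summand is integer-valued. Lemma~\ref{lem:expansion}, for
  $\rho := \dist(\,\cdot\,, \Z)$, and~\eqref{eq:upper} give
  \[ |w|_\omega \leq \int_0^\infty \rho\bigl(\delta u(x)\bigr)\, dx
     \leq \eta + \|Tw\|_1 \leq \eta + \frac{|w|_\omega}{128}.
  \]
  Thus, $|w|_\omega \leq \frac{128}{127} \cdot \eta$.
  Using~\eqref{eq:upper} again, we conclude that
  \[ q(f) \leq \|f - D\widetilde u\|_1 \leq \eta + \|Dw\|_1
     \leq \eta + \frac{257}{127} \cdot \eta \leq 4\eta.
  \]
  Taking the infimum over~$u$ yields $q(f) \leq 4p(f)$.

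  \emph{Short relations.} Let $r = Dw$ with $w \in \Z^{(V)}$ and
  $\|r\|_1 \leq 2^7$. We write $\rho_k := \dist(\,\cdot\,, N_{k+1}\Z)$ and
  define $u \in \Z^{(V)}$ as follows. For $a \in \At_k$, we choose an
  index~$j_a$ that minimises $\sum_i \rho_k(w(a,i) - w(a,j_a))$. We then
  let $u(a,i)$ be an integer of least absolute value with
  \[ u(a,i) \equiv w(a,i) - w(a,j_a) \pmod{N_{k+1}}. \]
  If $w$ vanishes on~$V_a$, then so does~$u$; hence, $u$ has finite
  support. By Lemma~\ref{lem:long}~(3), we have
  $\gamma := r - Du \in \Gamma$.

  A minimum is at most the average, and $\omega_k = N_k \kappa_{k+1}$.
  Therefore, for $a \in \At_k$,
  \begin{align*}
    \omega_k \cdot \sum_i |u(a,i)|
    & \leq \kappa_{k+1} \cdot \sum_{i,j} \rho_k\bigl(w(a,i) - w(a,j)\bigr) \\
    & = \kappa_{k+1} \cdot \sum_{i,j} \rho_k\bigl(u(a,i) - u(a,j)\bigr).
  \end{align*}
  Summation over all atoms gives
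  $|u|_\omega \leq \sum_k \int_{X_k} \rho_k(\delta u(x))\, dx$. We have
  $\delta u = r + Tu - \gamma$. So, by Lemma~\ref{lem:long}~(2), the
  estimate $\rho_k(\delta u) \leq |r^\flat| + |(Tu)^\flat|$ holds on~$X_k$.
  Hence,
  \[ |u|_\omega \leq \|r\|_1 + \|Tu\|_1
     \leq \|r\|_1 + \frac{|u|_\omega}{128},
  \]
  which means that $|u|_\omega \leq \frac{128}{127} \cdot \|r\|_1$. With
  \eqref{eq:upper}, it follows that
  \[ \|\gamma\|_1 \leq \|r\|_1 + \|Du\|_1 \leq 4 \cdot \|r\|_1 \leq 2^9. \]
  Lemma~\ref{lem:long}~(1) now forces $\gamma = 0$, i.e., $r = Du$.
  Finally, $u$ is integer-valued, and so
  $\sigma(u) \leq |u|_\omega \leq 2^8$.

  \emph{Non-degeneracy.} Let $b \in B \cap F$, and let $u$ be admissible.
  The elements $b$ and $\delta u$ lie in different summands of~$E$. By
  Lemma~\ref{lem:expansion} and~\eqref{eq:upper}, we obtain
  \[ \|b - Du\|_1 \geq \|b\|_1 + \|\delta u\|_1 - \|Tu\|_1 \geq \|b\|_1. \]
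  Equality holds for $u = 0$, and so $p(b) = \|b\|_1$.
\end{proof}

\end{document}
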